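# The asymptotics of the clustering transition at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzynski and Semerjian predicted that the clustering (tree reconstruction) thresholds of $k$-hypergraph bicoloring and of graph $q$-coloring share, for large $k$ and $q$, a three-term expansion with a constant $\gamma_{\rm d}\approx0.871$. We allow constraints to be violated at inverse temperature $\beta$ and prove expansions of the resulting transition line. For bicoloring we obtain the rescaled threshold up to $O(1)$, uniformly in $\beta\in[\beta_0,\infty]$. We obtain it up to $o(1)$ at every fixed $\beta$, and for $\beta\to\infty$ outside the window $\beta=2\ln\ln k+O(1)$. The predicted expansion holds at temperatures below this window. At fixed $\beta$ the term $\ln\ln k$ is halved and the constant is given by a periodic functional equation. For the Potts antiferromagnet at fixed $\beta$ we obtain an explicit three-term expansion of a different form. The agreement between the two models is therefore a low temperature phenomenon.

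## I. Introduction

In the bicoloring problem each vertex of a $k$-uniform hypergraph receives one of two colors, and monochromatic hyperedges are forbidden. In the coloring problem each vertex of a graph receives one of $q$ colors, and monochromatic edges are forbidden. Both are zero temperature limits of Gibbs measures in which each violated constraint costs a factor $e^{-\beta}$. The second of these measures is the Potts antiferromagnet. Random instances are parametrized by the number $\alpha$ of hyperedges per vertex, or by the average degree $c$.

As constraints are added these measures undergo a clustering, or dynamic, transition. The cavity method identifies it with the threshold of a reconstruction problem, in which the root of a random tree must be guessed from its distant descendants [2,3]. For a class of positive temperature models the graph and tree reconstruction problems are known to agree below condensation [4]. In this article $\alpha_{\rm d}$ and $c_{\rm d}$ always denote the thresholds on the Poisson tree.

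At zero temperature the relevant scale is

$$\alpha=\frac{2^{k-1}}{k}(\ln k+\ln\ln k+\gamma),\qquad c=q(\ln q+\ln\ln q+\gamma).\tag{1}$$

For colorings, Sly [5] and Sly and Zhang [6] confined the transition to $1-\ln2\le\gamma<1$. Montanari, Restrepo and Tetali [7] obtained the leading order for a family of Boolean models. Budzynski and Semerjian [1] argued, under explicit hypotheses, that both models have their transition at the same $\gamma_{\rm d}$. They defined this constant by a functional recursion and estimated it numerically as $0.871$. They later treated biased measures [8]. Recently Wang, Yin, Yu and Zhang [9] proved the corresponding expansion, with the same constant, for random $k$-SAT.

All these results concern hard constraints, and positive temperature is left as an open direction in [1]. The Potts transition line was studied with the cavity method in [10]. Gu and Polyanskiy [11] gave an entropic non-reconstruction criterion valid at all temperatures. A pinned version of the Potts problem is analyzed for $\beta\ge2\ln\ln q$ in [12]. For fully connected models, non-rigorous large arity and large $q$ expansions appear in [13,14].

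We extend the expansion of [1] along the temperature axis, with complete proofs.

**Theorem 1 (bicoloring).** Fix $\beta_0>0$, let $\beta=\beta_k\in[\beta_0,\infty]$, and put $\Lambda=k\,2^{1-k}\alpha_{\rm d}\,(1-e^{-\beta/2})^2$. As $k\to\infty$, uniformly in $\beta$,

$$\Lambda=\ln k+\ln\ln k-\tfrac12\ln\big(1+e^{-\beta/2}\ln k\big)+O(1).\tag{2}$$

The constant term is determined in the following three regimes.

- **(A)** If $\beta<\infty$ is fixed, then
$$\Lambda=\ln k+\tfrac12\ln\ln k+\gamma_{\rm d}(\beta)-\tfrac12\ln\big[4\pi e^{-\beta/2}(1-e^{-\beta/2})^2\big]+o(1).$$
- **(B)** If $\beta\to\infty$ and $e^{-\beta/2}\ln k\to\infty$, then
$$\Lambda=\ln k+\tfrac12\ln\ln k+\tfrac{\beta}{4}+\gamma_{\rm d}-\tfrac12\ln\pi+o(1).$$
- **(C)** If $e^{-\beta/2}\ln k\to0$, which includes $\beta=\infty$, then
$$\Lambda=\ln k+\ln\ln k+\gamma_{\rm d}+o(1).$$

Here $\gamma_{\rm d}$ is the constant of [1], and $\gamma_{\rm d}(\beta)$ is defined in Eq. (17). It satisfies $\lim_{\beta\to\infty}\gamma_{\rm d}(\beta)=\gamma_{\rm d}+\ln2$ and

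$$\left|\frac{e^{\gamma_{\rm d}(\beta)-1}}{b(\beta)}-1\right|\le\frac{2^{5/2}}{e^{\pi^2/\beta}-1},\qquad b(\beta)=\frac2\beta\int_0^\beta\sqrt{(1-e^{-x})(1-e^{x-\beta})}\,dx.\tag{3}$$

For $\beta\le1$ the right-hand side of this inequality is below $3\cdot10^{-4}$.

**Theorem 2 (Potts antiferromagnet).** Fix $\beta\in(0,\infty)$, and put $D=1-e^{-\beta}-\beta e^{-\beta}$ and $v=\beta^2e^{-\beta}$. As $q\to\infty$,

$$c_{\rm d}=\frac qD\left[\ln q+\sqrt{\frac vD\,\ln q\,\Big(\ln\ln q+2+\ln\frac{D}{2\pi v}+o(1)\Big)}\,\right].$$

The endpoint $\beta=\infty$ of (C) is the prediction of [1] for bicoloring. It is the counterpart of the theorem of [9], and our contribution is the dependence on temperature. We borrow the reweighting by the square root of the likelihood ratio from [1,7], and channel degradation from coding theory [15]. Our non-reconstruction proofs follow the two-stage plan of [5].

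Section II puts the recursion in an exact form valid at all temperatures. Section III takes the large $k$ limit at finite distance. Section IV controls large distances and completes the proof of Theorem 1. Section V lists the remaining questions, and the Appendix proves Theorem 2.

## II. The tree reconstruction problem for finite $k$

### A. The broadcast process and its parameters

Put $K=k-1$, $p=e^{-\beta}$ and $\theta=1-p$. Each vertex has a Poisson number, of mean $\alpha k$, of child hyperedges, each containing $K$ new vertices. The root spin is uniform in $\{\pm1\}$. Below a spin $\sigma$, the spins of a hyperedge are drawn with probability

$$\frac{1-\theta\,\mathbb I(\sigma_1=\dots=\sigma_K=\sigma)}{2^K-\theta}.$$

Let $h$ be the posterior magnetization of the root, given the tree and the spins of generation $n$. Reconstruction holds if $\mathcal C_n=\mathbb E h^2$ does not tend to $0$.

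With $I_j$ the modified Bessel functions, we define

$$L=\frac{\alpha k}{2^K-\theta},\qquad\lambda=Le^{-\beta/2},\qquad e^{-\gamma}=KL\,e^{-L(1+p)}I_0(2\lambda).\tag{4}$$

Equivalently,

$$\gamma=L(1-e^{-\beta/2})^2-\ln(KL)-\ln\big(e^{-2\lambda}I_0(2\lambda)\big).$$

The last term increases with $\lambda$ and equals $\frac12\ln(1+\lambda)+O(1)$. It is $o(1)$ as $\lambda\to0$, and $\frac12\ln(4\pi\lambda)+o(1)$ as $\lambda\to\infty$. Hence $d\gamma/dL$ is bounded below by a positive constant once $L$ is large, and $\gamma$ can serve as the control parameter. For bounded $\gamma$ we have $L\sim(1-e^{-\beta/2})^{-2}\ln k$.

The expansions of Theorem 1 thus say that the threshold value of $\gamma$ is bounded, and that it tends to $\gamma_{\rm d}(\beta)$, $\gamma_{\rm d}+\ln2$ and $\gamma_{\rm d}$ in regimes (A), (B) and (C). Note that $\lambda\to\infty$ in (A) and (B), while $\lambda\to0$ in (C).

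From now on $\gamma$ is fixed and $k\to\infty$. Constants $C,c_1,c_2$ may depend on $\beta_0$, but not on $k$ or $n$.

### B. The reweighted distributions

A flip-symmetric observation of a spin, or channel, is described by the law $P$ of its log-likelihood ratio $H\in(-\infty,\infty]$ given that the spin is $+1$. Write $y=e^{-H}$ and

$$\varphi(x)=e^{-|x|/2},\qquad\omega(z)=\tfrac14+z^2,\qquad\hat f(z)=\int e^{izx}f(x)\,dx,$$

so that $\hat\varphi=1/\omega$. We define

$$\rho(dH)=KL\,e^{-H/2}P(dH),\qquad m=\rho(\mathbb R),\qquad U=\rho*\varphi.$$

The measure $\rho$ is even by Bayes' rule, and $\ln U$ is $\frac12$-Lipschitz. The function $u=U/(KL)$ satisfies

$$u(x)=\mathbb E\min(e^{-x/2},ye^{x/2}),\qquad\mathbb E\min(y,w)=\sqrt w\,u(\ln w)\quad(w>0).\tag{5}$$

Each value $u(x)$ is a Bayes risk, so it increases when the observation is degraded. An index $n$ will refer to the observation of generation $n$. Then $u_n$ increases with $n$ and decreases with $\alpha$, so the threshold $\alpha_{\rm d}$ is well defined. Moreover

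$$1-\mathbb E|h|=u(0)\le B:=\mathbb E\sqrt y=\frac m{KL}.$$

In particular reconstruction holds whenever $B_n$ stays away from $1$.

### C. An exact form of the recursion

Suppose that each child of the root is observed through a channel $P$. We mark with a prime the resulting channel for the root. Let $y_1,\dots,y_K$ be independent copies of $y$, and put $W=\prod_i(1+y_i)$ and $Y=\prod_iy_i$. For $s\in(0,\infty]$ let $\kappa_s(x)=(e^{-|x|/2}-e^{|x|/2-s})_+$. A direct integration gives

$$\omega(z)\hat\kappa_s(z)=1+e^{-s}-2e^{-s/2}\cos sz.\tag{6}$$

The *deficit* of $P$ is the even function given for $x\ge0$ by

$$\Delta(x)=L\kappa_\beta(x)-L\,\mathbb E\big(\theta e^{x/2}-2W\sinh\tfrac x2-\theta Ye^{-x/2}\big)_+.\tag{7}$$

It is nonnegative and vanishes for $|x|\ge\beta$. It is identically zero for the perfect channel $y=0$.

**Proposition 1.** With $\Theta(z)=e^{2\lambda\cos\beta z}/I_0(2\lambda)$, and $\Theta=1$ if $\beta=\infty$,

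$$\hat\rho'(z)=e^{-\gamma}\,\Theta(z)\,e^{\omega(z)\hat\Delta(z)}.\tag{8}$$

*Proof.* Let $T$ be the joint unconditional law of the observations of $K$ independent uniform spins. Let $A_\pm$ be the posterior probability that all of them equal $\pm1$, and put $a_\pm=1-\theta A_\pm$.

Given the root spin $\pm1$, the observed hyperedges form a Poisson process of intensity $2^KL\,a_\pm T$ and total mass $\alpha k$. The field $H'$ is the sum of $\ln(a_+/a_-)$ over this process. Therefore $\rho'=KL\exp_*(G)$, where $\exp_*$ is the convolution exponential and

$$G=2^KL\,\mathbb E_T\big[\sqrt{a_+a_-}\,\delta_{\ln(a_+/a_-)}\big]-\alpha k\,\delta_0.$$

We have $\sqrt{a_+a_-}\,\varphi(x-\ln\frac{a_+}{a_-})=\min(a_+e^{-x/2},a_-e^{x/2})$. Hence, for $x\ge0$,

$$-(G*\varphi)(x)=2^KL\,\mathbb E_T(a_+e^{-x/2}-a_-e^{x/2})_+.$$

Exchange the two signs, and use $2^KA_+T=P^{\otimes K}$, $1/A_+=W$ and $A_-/A_+=Y$. This gives $G*\varphi=\Delta-L\kappa_\beta$. Then (6) yields $\hat G=-L(1+p)+2\lambda\cos\beta z+\omega\hat\Delta$, and (4) gives (8). ∎

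Consider two channels with deficits $\Delta^0$ and $\Delta^1$. Interpolating linearly between their measures $G$ shows that (8), applied to $\Delta^t=(1-t)\Delta^0+t\Delta^1$, defines a positive even measure $\rho^t$. We call such combinations deficits too. Differentiating in $t$, we find that the two outputs satisfy

$$U'^{\,1}-U'^{\,0}=\int_0^1\rho^t*(\Delta^1-\Delta^0)\,dt.\tag{9}$$

Finally put $w(x)=(e^{-x}-p)/(1-e^{-x})$ for $0<x<\beta$. Separating the term in $Y$ in (7) gives

$$\Delta(x)=2L\sinh\tfrac x2\;\mathbb E\min(W-1,w(x))+r(x),\tag{10}$$

where $0\le r(x)\le L\,\mathbb E\min(e^{x/2},Ye^{-x/2})$. Integrating this bound shows that $\|r\|_1\le4LB^K$.

## III. The large $k$ limit for a finite distance $n$

### A. A priori bounds and linearization

For a function or a measure, let $\|\cdot\|_*$ be its largest absolute mass in a half-open interval of length $\beta$, or its total absolute mass if $\beta=\infty$. Thus $\|\rho*f\|_*\le\|\rho\|_*\|f\|_1$.

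**Lemma 1.** If $\|\Delta\|_1\le M$, then for a constant $C=C(M,\beta_0)$,

$$m'\le Ce^{-\gamma}\sqrt{1+\lambda},\qquad\|\rho'\|_*\le Ce^{-\gamma}.$$

Moreover $U'$ and its Lipschitz constant are at most $Ce^{-\gamma}$.

*Proof.* The first bound is (8) at $z=0$. For $\beta<\infty$, Esseen's inequality [16] states that $\|\rho'\|_*\le C\beta\int_{|z|\le1/\beta}|\hat\rho'|$. On this interval $\omega\hat\Delta$ is bounded, and $\Theta$ has mean $1$ over its period $2\pi/\beta$. This gives the second bound. The last claim follows from $U'=\rho'*\varphi$. ∎

Define a positive linear operator by

$$(\mathcal L_\beta f)(x)=\sqrt{(1-e^{-|x|})(1-e^{|x|-\beta})}\;f(\ln w(|x|))\,\mathbb I(|x|<\beta).$$

We omit the index when no confusion can arise. For $x>0$ the square root equals $2\sqrt w\sinh\frac x2$. The change of variable $t=\ln w(x)$ gives, for $f\ge0$,

$$\|\mathcal Lf\|_1=2\int g_\beta f,\qquad g_\beta(t)=\frac{\theta^2}{(1+e^t)^{3/2}(1+e^{-t-\beta})^{3/2}}.\tag{11}$$

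Let $\ell(t)=1/(4\cosh^2\frac t2)$ be the logistic density. Then

$$g_\beta(t)\le\frac{\theta}{(1+e^t)(1+e^{-t-\beta})}=(\mathbb I_{[-\beta,0]}*\ell)(t),\qquad g_\beta(t)+g_\beta(-t)\le1.$$

Consequently

$$\|\mathcal Lf\|_1\le2\|f\|_*,\qquad\|\mathcal L(\rho*f)\|_1\le2\|\rho*\ell\|_*\|f\|_1,\qquad\|\mathcal Lf\|_1\le\|f\|_1\ \text{ for even }f.\tag{12}$$

**Lemma 2.** Uniformly over channels with $\|\rho\|_*\le C$ and $m\le C\sqrt L$,

$$\|(\Delta-\mathcal LU)_+\|_1=o(1).\tag{13}$$

For every channel and $0<x<\beta$,

$$\Delta(x)\ge\frac{1-e^{-t}}t\,\mathcal LU(x),\qquad t=\frac{U(\ln w(x))}{L\sqrt{w(x)}}.\tag{14}$$

*Proof.* Let $W_i=\prod_{j<i}(1+y_j)$, so that $W-1=\sum_iy_iW_i$. Use $\min(W-1,w)\le\sum_i\min(y_iW_i,w)$, and apply (5) conditionally on $W_i$. This gives

$$\Delta-r\le\frac1K\sum_{i=1}^K\mathbb E\Big[\sqrt{W_i}\;\mathcal L\big(U(\cdot-\ln W_i)\big)\Big].$$

Take $\eta=L^{-1/4}$. On the event $W_i\le1+\eta$ the bracket is at most $(1+\eta)\mathcal LU$, because $\ln U$ is $\frac12$-Lipschitz. On the complementary event $\sqrt{W_i}\le4(\sqrt{W_i}-1)/\eta$. Also $\mathbb E\sqrt{W_i}\le(1+B)^K\le e^{m/L}$. By (12), the left side of (13) is at most

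$$4LB^K+8\|\rho\|_*\big(\eta+4(e^{m/L}-1)/\eta\big)=o(1).$$

For (14), take expectations in

$$\min(W-1,w)\ge w\Big[1-\prod_i\big(1-\min(y_i,w)/w\big)\Big].$$

By (5) the result is at least $w(1-e^{-t})$, and (10) concludes. ∎

### B. Local periodicity of the fields

When $\lambda\to\infty$, many hyperedges send fields close to $\pm\beta$, and $\rho'$ becomes locally periodic. Define

$$\tilde\rho=\frac1{\Theta(0)}\sum_{j\in\mathbb Z}\rho'(\cdot-j\beta),\qquad J_j=\frac{I_{|j|}(2\lambda)}{I_0(2\lambda)}\le1,\qquad J(x)=J_{\lfloor x/\beta\rfloor}.$$

By (8), the mass of $\tilde\rho$ in one period is $e^{-\gamma+\|\Delta\|_1/4}$. The Fourier series of $\tilde\rho*\varphi$ is

$$F_{\beta,\gamma}[\Delta](x)=\frac{e^{-\gamma}}\beta\sum_{z\in\frac{2\pi}\beta\mathbb Z}\frac{e^{\omega(z)\hat\Delta(z)}}{\omega(z)}\cos zx.\tag{15}$$

Positivity of $\tilde\rho$ implies that each exponential in the sum is at most $e^{\|\Delta\|_1/4}$. This provides the domination needed for the limits below.

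**Lemma 3.** Suppose $\lambda\to\infty$ and fix $f\in L^1$. Uniformly over deficits with $\|\Delta\|_1\le M$,

$$\|\rho'*f-J\cdot(\tilde\rho*f)\|_*\to0.$$

*Proof.* Both $\|\rho'\|_*$ and $\|\tilde\rho\|_*$ are bounded. By density we may therefore assume that $f$ is a Schwartz function with $\hat f$ compactly supported. Choose a Schwartz function $\chi$ with $\hat\chi=\omega$ on this support, and put $\psi=f*\exp_*(\chi*\Delta)$. Since $\Theta(z)=\sum_jJ_je^{ij\beta z}$, Eq. (8) gives

$$\rho'*f=e^{-\gamma}\sum_jJ_j\,\psi(\cdot-j\beta),\qquad\tilde\rho*f=e^{-\gamma}\sum_j\psi(\cdot-j\beta).$$

The weight $1+|x|/\beta$ is submultiplicative and $\Delta$ is supported in $[-\beta,\beta]$. Hence $\int(1+|x|/\beta)|\psi|\le C$.

Next, $J_j=\mathbb E\cos j\vartheta$, where $\vartheta$ has density proportional to $e^{2\lambda\cos\vartheta}$ on $[-\pi,\pi]$. Thus $|J_j-J(x)|\le\mathbb E|\vartheta|\,(1+|x-j\beta|/\beta)$. The norm to be bounded is then at most $Ce^{-\gamma}\mathbb E|\vartheta|$, which tends to $0$. ∎

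### C. The reduced recursion

For $\beta=\infty$, define $F_{\infty,\gamma}$ by replacing $\beta^{-1}\sum_z$ with $\int dz/2\pi$ in (15). For any $\beta\in(0,\infty]$ set

$$V_0=0,\qquad d_n=\mathcal L_\beta V_n,\qquad V_{n+1}=F_{\beta,\gamma}[d_n].\tag{16}$$

This recursion does not involve $k$. Its threshold is

$$\gamma_{\rm d}(\beta)=\inf\{\gamma:\sup_nV_n(0)<\infty\},\qquad\gamma_{\rm d}=\gamma_{\rm d}(\infty).\tag{17}$$

We shall check in Sec. IV C that $\gamma_{\rm d}$ is the constant of [1].

We run (16) with parameters $(\beta,\gamma)$ in regime (A), $(\infty,\gamma-\ln2)$ in regime (B), and $(\infty,\gamma)$ in regime (C). In (A) and (C), put $\nu=1$ and $\mathcal Td=d$. In (B), put $\nu=2$ and

$$(\mathcal Td)(x)=\tfrac12\big[d(|x|)+d(\beta-|x|)\big]\,\mathbb I(|x|<\beta).$$

**Proposition 2.** For each fixed $n$, $U_n\to V_n/\nu$ locally uniformly, and

$$\|\Delta_n-\mathcal Td_n\|_1+\|\mathcal LU_n-\mathcal Td_n\|_1\to0.$$

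*Proof.* The case $n=0$ is trivial. Assume that some input channels satisfy $\|\Delta-\mathcal Td_n\|_1\to0$. By Lemma 1, Lemma 2 applies to their outputs. We use the following form of Scheffé's lemma: if $f_k\ge0$, $\liminf f_k\ge f$ pointwise and $\limsup\int f_k\le\int f<\infty$, then $f_k\to f$ in $L^1$.

*Regime (C).* Here $\Theta\to1$ uniformly. By (8) and Lévy's continuity theorem, $\rho'$ converges weakly to a finite even measure $\mu_{n+1}$, with $V_{n+1}=\mu_{n+1}*\varphi$. Thus $U'\to V_{n+1}$ locally uniformly and in $L^1$. By (11), $\mathcal LU'\to d_{n+1}$ pointwise and in $L^1$. In (14) we have $t\to0$ for each fixed $x$. Together with (13) and Scheffé's lemma, this gives $\Delta'\to d_{n+1}$ in $L^1$.

*Regime (A).* By dominated convergence in (15), $\tilde\rho*\varphi\to F_{\beta,\gamma}[d_n]$ uniformly. Lemma 3 and $J\le1$ give

$$\|(U'-F_{\beta,\gamma}[d_n])_+\|_*\to0.\tag{18}$$

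Since $J\to1$ on compact sets and the functions $U'$ are uniformly Lipschitz, $U'\to V_{n+1}$ locally uniformly. The deficits converge as in the previous case.

*Regime (B).* For $z\in\frac{2\pi}\beta\mathbb Z$ we have $\widehat{\mathcal Td_n}(z)=\int_{-\beta}^\beta d_n(x)\cos zx\,dx$. Hence (15) is a Riemann sum, and it converges to $F_{\infty,\gamma}[d_n]=V_{n+1}/2$. Its integral over a period is $4e^{-\gamma+\|\Delta\|_1/4}$, which tends to $\frac12\int V_{n+1}$. The convergence therefore holds in $L^1$ on $[-\beta/2,\beta/2]$.

By Lemma 3, both $U'$ and $U'(\cdot-\beta)$ converge to $V_{n+1}/2$ in $L^1$ on this interval, and hence locally uniformly. The kernel $g_\beta$ is symmetric about $-\beta/2$ and decays exponentially outside $[-\beta,0]$. So (11) gives $\|\mathcal LU'\|_1\to\|d_{n+1}\|_1$.

For fixed $s>0$,

$$\ln w(s)\to-\ln(e^s-1),\qquad\ln w(\beta-s)+\beta\to\ln(e^s-1).$$

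Thus $\mathcal LU'(s)$ and $\mathcal LU'(\beta-s)$ both tend to $d_{n+1}(s)/2$. At both points $L\sqrt w\to\infty$, because $\lambda\to\infty$. Apply Scheffé's lemma on the two halves of $(0,\beta)$, first to $\mathcal LU'$, then to $\Delta'$ using (13) and (14). This completes the induction. ∎

As limits of the functions $U_n$, the $V_n$ increase with $n$, decrease with $\gamma$, and have $\frac12$-Lipschitz logarithms for $n\ge1$.

## IV. The limit of large distance $n$

It remains to justify the exchange of the limits in $n$ and $k$. In [1] this exchange is a hypothesis.

### A. The loss of correlations and the uniform estimate

**Lemma 4.** For each $\Gamma$ there is $M=M(\Gamma,\beta_0)$ with the following property. Fix $\gamma\le\Gamma$ and let $k$ be large. If $U_n(0)\ge M$ for some $n$, then $\mathcal C_n\to0$.

*Proof.* The two conditional laws of an observation have a common part of mass $u(0)$. The observation is therefore a degradation of the erasure channel with any erasure probability at most $u(0)$.

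Put $t=\min(U_n(0),L)$ and replace the input by the erasure channel of probability $t/(KL)$. This can only decrease $U_{n+1}(0)$. The probability that at least one of the $K$ inputs is erased lies in $[t/2L,\,t/L]$, and on that event $W\ge2$. So (7) and (10) give

$$0\le\Delta\le t\varphi,\qquad\|\Delta\|_1\ge c_1t.$$

Hence $\hat\Delta(z)\ge c_1t-16z^2t\ge c_1t/2$ on a fixed interval $|z|\le z_0$.

The function $\Theta$ is even, has mean $1$ and decreases on its first half-period. Therefore $\int_0^{z_0}\Theta\ge z_0/2$. Since $\hat\rho'>0$, Fourier inversion gives

$$U_{n+1}(0)\ge\frac1{2\pi}\int_{-z_0}^{z_0}\frac{\hat\rho'}\omega\ge c_2\,e^{-\Gamma+c_1t/8}.$$

Choose $M\ge2$ such that the right side exceeds $t^3$ for all $t\ge M$. Then eventually $U_n(0)\ge L^3$, and from that point on $\mathcal C_n\le1-u_n(0)\le1-L^2/K$.

For the last stage, note that $B=\mathbb E\sqrt{1-h^2}$ implies $\mathcal C\le1-B^2\le-2\ln B$. Since $a_++a_-\ge1$, the formula for $G$ gives

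$$\begin{aligned}\mathcal C_{n+1}&\le2^KL\,\mathbb E_T(\sqrt{a_+}-\sqrt{a_-})^2\le2^KL\,\mathbb E_T(A_+-A_-)^2\\&=2^{1-K}L\big[(1+\mathcal C_n)^K-(1-\mathcal C_n)^K\big]\le2KL\Big(\frac{1+\mathcal C_n}2\Big)^{K-1}\mathcal C_n.\end{aligned}$$

The prefactor is at most $2KLe^{-L^2/4}$. This is below $\frac12$ for large $k$, because $L\asymp\ln k$. ∎

We can now prove (2). Since $\rho_1$ has an atom $e^{-\gamma}$ at $0$, we have $U_1(0)\ge e^{-\gamma}$. Lemma 4 gives non-reconstruction at $\gamma=-\ln M(0,\beta_0)$.

Conversely, if $\|\Delta_n\|_1\le1$, then Lemmas 1 and 2 and (12) give $\|\Delta_{n+1}\|_1\le Ce^{-\gamma}+o(1)$. For $\gamma$ a large constant, the bound $\|\Delta_n\|_1\le1$ therefore holds for all $n$. By Lemma 1,

$$\sup_n\|\Delta_n\|_1=O(1)\quad\Longrightarrow\quad\sup_nB_n=O(1/K)\quad\Longrightarrow\quad\text{reconstruction}.\tag{19}$$

This proves (2).

Lemma 4 also gives the lower bounds in all three regimes. Below the claimed threshold $V_n(0)$ is unbounded, so by Proposition 2 some $U_n(0)$ exceeds $M$ for all large $k$. Above the claimed threshold we shall verify the hypothesis of (19).

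### B. The regime of fixed temperature

Let $\gamma_{\rm d}(\beta)<\gamma_1<\gamma$, and run (16) at $\gamma_1$. The $V_n$ increase to a periodic Lipschitz function $V_\infty$ with $\min V_\infty>0$. Put $d_\infty=\mathcal LV_\infty$.

Fix a small $\eta\le1$, and choose $n$ with $\|d_\infty-d_n\|_1\le\eta$. Take the finite $k$ channel of depth $n$ obtained at $\gamma_1$, and use it as an input at parameter $\gamma$. The ratio of the two values of $L$ tends to $1$, so its deficit $\Delta^\circ$ tends to $d_n$. By (18), its output $U^\circ$ satisfies

$$\|(U^\circ-e^{\gamma_1-\gamma}V_\infty)_+\|_*\to0.$$

We claim that the actual recursion at $\gamma$ obeys $\|(\Delta_j-d_\infty)_+\|_1\le\eta$ for all $j$. This holds at $j=0$. If it holds at $j$, then $\|(\Delta_j-\Delta^\circ)_+\|_1\le3\eta$. By (9) and Lemma 1,

$$\|(U_{j+1}-e^{\gamma_1-\gamma}V_\infty)_+\|_*\le C\eta+o(1),$$

with $C$ independent of $\eta$, $n$ and $j$. Both functions are uniformly Lipschitz, so on the whole line

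$$U_{j+1}\le e^{\gamma_1-\gamma}V_\infty+C\sqrt\eta+o(1).$$

For $\eta$ small and $k$ large the right side is at most $V_\infty$. Then (13) gives the claim at $j+1$. By (19), statement (A) follows.

To prove (3), let $\bar m_n=\frac14\int_0^\beta V_n$. This sequence is bounded exactly when $V_n(0)$ is. With $\bar g=\sum_jg_\beta(\cdot+j\beta)$, Eqs. (11) and (15) give

$$\bar m_{n+1}=\exp\Big(-\gamma+\tfrac12\int_0^\beta\bar g\,V_n\Big).$$

The iterates of $x\mapsto e^{-\gamma+ax}$ started at $0$ are bounded if and only if $\gamma\ge1+\ln a$. Hence

$$2\min\bar g\le e^{\gamma_{\rm d}(\beta)-1}\le2\max\bar g.$$

The mean of $2\bar g$ is $b(\beta)$. The function $g_\beta$ is analytic for $|\mathrm{Im}\,t|<\pi$, and $|g_\beta(t\pm i\pi/2)|\le2^{3/2}g_\beta(t)$ for real $t$. Shifting the contour gives $|\hat g_\beta(z)|\le2^{3/2}e^{-\pi|z|/2}\hat g_\beta(0)$. Summing over the nonzero Fourier modes of $\bar g$ yields (3).

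### C. The fixed point at zero temperature

Throughout this subsection $\beta=\infty$, and $V_n=\mu_n*\varphi$. For $y=e^{-H}$ and $s=\ln(1+e^H)$ one has

$$2\sinh\tfrac{|x|}2\,\min(y,w(|x|))=\varphi(x)-(1+y)\kappa_s(x).$$

With (5) and (6), this gives for any $V=\mu*\varphi$ with $\mu$ finite and even

$$\omega(z)\widehat{\mathcal LV}(z)=\int\mu(dH)\Big[2\sqrt{1+e^{-H}}\,\cos\big(z\ln(1+e^H)\big)-2e^{-H/2}\Big].\tag{20}$$

After the substitution $h=\tanh(H/2)$, the recursion (16) is thus the reweighted recursion of [1, Sec. IV C]. The reduced order parameter of [1] is $\int\mu_n(dH)/\cosh(H/2)$, which lies between $V_n(0)$ and $2V_n(0)$. So (17) defines the same constant.

The first assertion of the next lemma is assumed in [1]; see also the analysis of the reduced recursion in [9]. The bound by $1$ is derived in [1] from an ansatz on the tails. We give a direct proof of both.

**Lemma 5.** If $\sup_nV_n(0)<\infty$, then the masses $\mu_n(\mathbb R)$ increase to a finite limit $m_\infty(\gamma)$, and $m_\infty(\gamma)\le1$. Consequently $m_\infty(\gamma)<1$ for $\gamma>\gamma_{\rm d}$.

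*Proof.* For $x>0$ we have $\mathcal LV(x)=\sqrt{1-e^{-x}}\,V(x+\ln(1-e^{-x}))$. The Lipschitz bound on $\ln V$ gives

$$0\le V-\mathcal LV\le e^{-|x|}V.\tag{21}$$

Since $\hat\mu_n>0$, we have $V_n\le V_n(0)\le C$. Therefore, for $|z|\le1$,

$$\hat\mu_{n+1}(z)\ge\exp(\hat\mu_n(z)-\gamma-C).$$

Suppose that the masses are unbounded. For some $n$, on a neighborhood of $0$, $\hat\mu_n$ then exceeds a level beyond which this map at least doubles its argument. So $\hat\mu_n$ diverges on that neighborhood, and so does $V_n(0)=\frac1{2\pi}\int\hat\mu_n/\omega$. This is a contradiction.

Hence $V_n$ increases in $L^1$ to a limit $V$. By Lévy's theorem $V=\mu*\varphi$ for a finite even measure $\mu$, and

$$\ln\hat\mu(z)-\hat\mu(z)=-\gamma+E(z),\qquad E=\omega\cdot(\widehat{\mathcal LV}-\hat V).$$

By (21), $E$ is even and smooth, and $E''(0)$ can be computed by integrating against $\mu$. By (20), a pair of unit masses at $\pm H$, with $H\ge0$, contributes

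$$-2\Big[\sqrt{1+e^{-H}}\,\ln^2(1+e^H)+\sqrt{1+e^H}\,\ln^2(1+e^{-H})-H^2\Big]<0.$$

So $E(z)<E(0)$ for small $z\ne0$. On the other hand $\hat\mu(z)\le m_\infty$, and $\hat\mu(z)\to m_\infty$ as $z\to0$. If $m_\infty>1$, the function $\ln t-t$ is decreasing near $m_\infty$, which forces $E(z)\ge E(0)$. Hence $m_\infty\le1$.

Finally $m_\infty(\gamma)=e^{-\gamma+\|\mathcal LV\|_1/4}$, and $V$ decreases with $\gamma$. For $\gamma_{\rm d}<\gamma_1<\gamma$ this gives $m_\infty(\gamma)\le e^{\gamma_1-\gamma}m_\infty(\gamma_1)<1$. ∎

### D. The low temperature regimes

Consider regime (B) or (C), with $\gamma-\ln\nu>\gamma_{\rm d}$. By Lemma 5, $d_n$ increases in $L^1$ to a limit $d_\infty$, and

$$m_\infty=\nu\,e^{-\gamma+\|d_\infty\|_1/4}<1.$$

For deficits with $\|\Delta\|_1\le M$ and even $f\ge0$ we have, uniformly,

$$\|\mathcal L(\rho'*f)\|_1\le\big(\nu\,e^{-\gamma+\|\Delta\|_1/4}+o(1)\big)\|f\|_1.\tag{22}$$

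In (C) this follows from the third bound in (12) and $\Theta(0)\to1$. In (B) it follows from the second bound in (12) and Lemma 3 applied to $\ell$.

Choose $\eta>0$ with $\zeta=m_\infty e^{\eta/4}<1$. Then choose $n$ with $\|d_{n+1}-d_n\|_1<(1-\zeta)\eta$. For $j\ge n$ put $\epsilon_j=\|(\Delta_j-\Delta_n)_+\|_1$, so that $\epsilon_n=0$.

Suppose $\epsilon_j\le\eta$. Every deficit between $\Delta_n$ and $\Delta_j$ then has norm at most $\|d_\infty\|_1+\eta+o(1)$. By (9),

$$U_{j+1}\le U_{n+1}+\int_0^1\rho^t*(\Delta_j-\Delta_n)_+\,dt.$$

Apply $\mathcal L$ and use (13), (22) and Proposition 2. This gives

$$\epsilon_{j+1}\le\|\mathcal LU_{n+1}-\Delta_n\|_1+\zeta\eta+o(1)\le\|d_{n+1}-d_n\|_1+\zeta\eta+o(1).$$

The error terms are uniform in $j$, so $\epsilon_{j+1}\le\eta$ for large $k$. The deficits remain bounded, and (19) proves (B) and (C).

Lastly, take any sequence $\beta_j\to\infty$. Using (A), choose increasing $k_j$ such that $e^{-\beta_j/2}\ln k_j\ge j$ and the threshold value of $\gamma$ at $(k_j,\beta_j)$ is within $1/j$ of $\gamma_{\rm d}(\beta_j)$. Applying (B) along this sequence gives $\gamma_{\rm d}(\beta_j)\to\gamma_{\rm d}+\ln2$. This completes the proof of Theorem 1.

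## V. Conclusions and perspectives

The zero temperature expansion of the bicoloring threshold survives as long as $\beta-2\ln\ln k\to+\infty$. On the other side of this window the fields become locally periodic, and the coefficient of $\ln\ln k$ drops to $\frac12$. In regime (B) the constant $\gamma_{\rm d}$ still controls the transition. It is shifted by $\ln2$ because fields near $0$ and near $\beta$ contribute equally to the deficit.

At fixed temperature the two models separate already at leading order. The bicoloring threshold is governed by the squared Hellinger distance $(1-e^{-\beta/2})^2$, and the Potts threshold by the relative entropy $D$. Both tend to $1$ as $\beta\to\infty$.

Some questions remain open. When $e^{-\beta/2}\ln k$ has a finite positive limit we have only the estimate (2), and the constant term is not determined. Theorem 2 is restricted to fixed $\beta$, so it does not describe the crossover to proper colorings. Our proofs also use the Poisson degree distribution, and we have not treated regular trees.

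## Appendix: The Potts antiferromagnet

Each vertex now has a Poisson number of children, of mean $c$. A child of a vertex of color $\sigma$ has color $\tau$ with probability $(1-\theta\delta_{\sigma\tau})/(q-\theta)$. Notation other than $p$ and $\theta$ is local to this Appendix, and constants may depend on $\beta$. Put

$$L=\frac c{q-\theta},\qquad S=\sqrt{\frac{v\ln q}D},\qquad R=\frac{\ln q}S,\qquad z_*=\sqrt{\ln\frac{R^2}{2\pi}}.$$

We parametrize the degree by

$$LD=\ln q+Sa,\qquad a=z_*+g/z_*.$$

Since $z_*^2=\ln\ln q+\ln\frac D{2\pi v}$, Theorem 2 says that the threshold is $g=1+o(1)$. By monotonicity in $c$ it suffices to treat fixed $g>0$ with $g\neq1$.

The standard Gaussian density equals $1/R$ at $z_*$. Its tail $\bar\Phi$ therefore satisfies, for bounded $t$,

$$\bar\Phi(z_*+t/z_*)=\frac{e^{-t}+o(1)}{Rz_*}.\tag{23}$$

We also use the non-uniform Berry–Esseen inequality [16]. For a compound Poisson variable $X$ with bounded jumps and standard deviation $s$, it gives

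$$\big|\mathbb P(X-\mathbb EX\le sz)-\bar\Phi(-z)\big|\le\frac C{s(1+|z|^3)}.\tag{24}$$

This form follows from the usual one by splitting $X$ into many independent pieces. When $s\asymp R$ and $|z|\asymp z_*$ the error is $o(1/(Rz_*))$. The role of $v$ below is that of the dispersion in channel coding [17].

### 1. Reconstruction for $g>1$

We construct a color-symmetric decoder that outputs a color or an erasure. It will be correct with probability exactly $A=1-1/(Rz_*)$, and wrong with some probability $E\le L^{-2}$. At the leaves we achieve this by erasing at random.

Suppose the children are decoded in this way, and let $N_\tau$ count those with output $\tau$. Given the root color $\sigma$, the count $N_\sigma$ is Poisson with mean $L(pA+E)$. Each other count is Poisson with mean at least $LA$. Define $j$ by

$$\beta j=\theta LA-\ln q-2\ln L.$$

Output $\tau$ if it is the only color with $N_\tau\le j$, and erase otherwise.

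The probability that some wrong color has $N_\tau\le j$ is at most $q\,e^{\beta j-\theta LA}=L^{-2}$. For the true color,

$$\beta(j-\mathbb EN_\sigma)=S\big(a-(1+o(1))/z_*\big),\qquad\beta\sqrt{\operatorname{Var}N_\sigma}=S\big(1+O(a/R)\big).$$

By (23) and (24), the decoder fails to output $\sigma$ with probability at most $(e^{1-g}+o(1))/(Rz_*)$. This is less than $1-A$. Further random erasures restore the success probability to exactly $A$, without increasing $E$. The construction thus works at every depth, which proves reconstruction.

### 2. Non-reconstruction for $g<1$

Let $\eta$ be the posterior at depth $n$ and $T$ its unconditional law. Put $x_n=\mathbb E\,\eta(\sigma)=q\,\mathbb E_T\eta(1)^2$. We must show that $x_n\to1/q$.

Given the root color $\sigma$, the posteriors $\eta_i$ of the children form a Poisson process of intensity $qL(1-\theta\eta(\sigma))T$. Its density with respect to the process $\mathbb Q$ of intensity $qLT$ is

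$$Z_\sigma=e^{\theta L}\prod_i(1-\theta\eta_i(\sigma)).$$

The new posterior is $Z_\tau/\sum_{\tau'}Z_{\tau'}$. Averaging over $\sigma$ shows that the event $Z_\sigma\le qe^{-t}$ contributes at most $e^{-t}$ to $x_{n+1}$. We obtain the information spectrum bound (cf. [18])

$$x_{n+1}\le\mathbb P(X>\ln q-t)+e^{-t},\qquad X=\ln Z_\sigma.\tag{25}$$

Up to a shift, $X$ is compound Poisson with jumps in $[-\beta,0]$. The function $\psi(s)=s+(1-s)\ln(1-s)$ has $\psi(s)/s^2$ increasing and $\psi(\theta)=D$. Hence

$$\mathbb EX=qL\,\mathbb E_T\psi(\theta\eta(1))\le LDx_n.$$

The function $f(s)=(1-\theta s)\ln^2(1-\theta s)/s$ is Lipschitz on $[0,1]$, with $f(1)=v$. Hence

$$\operatorname{Var}X=L\,\mathbb Ef(\eta(\sigma))=L\big(v+O(1-x_n)\big).$$

**Leaving the neighborhood of $x=1$.** Put $\xi_n=Rz_*(1-x_n)$ and take $t=2\ln L$ in (25). Then

$$\mathbb EX-(\ln q-t)\le S\big(z_*+(g-\xi_n+o(1))/z_*\big).$$

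If $\xi_n\ge2az_*$, Chebyshev's inequality gives $x_{n+1}\le\frac12$.

Otherwise the standard deviation of $X$ is $S(1+O(a/R))$. For any $0\le\xi\le\min(\xi_n,z_*^2/2)$, Eqs. (24) and (25) give

$$\xi_{n+1}\ge Rz_*\,\bar\Phi\big(z_*+(g-\xi+o(1))/z_*\big)-o(1).$$

For bounded $\xi$ the right side is $e^{\xi-g}-o(1)$. Since $g<1$, the iterates of $\xi\mapsto e^{\xi-g}$ diverge. So $\xi_n$ exceeds any fixed level after a bounded number of steps.

For $2\le\xi\le z_*^2/2$, the Gaussian tail estimate bounds the right side below by $\frac13e^{\xi/2-1}$. Thus $\xi_n$ goes on to exceed $z_*^2/2$, and then $2az_*$. We conclude that $x_n\le\frac12$ for some $n$.

At that point $\mathbb EX\le0.6\ln q$. Because its jumps are negative, $X$ satisfies $\mathbb P(X-\mathbb EX>s)\le e^{-s^2/(2\operatorname{Var}X)}$. Taking $t=0.2\ln q$ in (25) yields $x_{n+1}\le2q^{-b}$ for a constant $b>0$.

**Convergence to the uniform posterior.** Put $y_n=x_n-1/q=\mathbb E_T\sum_\tau(\eta(\tau)-1/q)^2$. Let $\bar Z$ and $G\le\bar Z$ be the arithmetic and geometric means of the $Z_\tau$. Then

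$$y_{n+1}=\frac1{q^2}\mathbb E_{\mathbb Q}\frac{\sum_\tau(Z_\tau-\bar Z)^2}{\bar Z}\le\frac1q\mathbb E_{\mathbb Q}\frac{(Z_1-G)^2}G\le\frac1q\Big(\mathbb E_{\mathbb Q}\frac{Z_1^2}G-1\Big).$$

Write $1-\theta\eta(\tau)=(1-\theta/q)(1+e_\tau)$. Then $\sum_\tau e_\tau=0$ and $1+e_\tau\ge p$. Also

$$s^2:=\frac1q\sum_\tau e_\tau^2\le\frac Cq\sum_\tau(\eta(\tau)-1/q)^2.$$

It follows that $\prod_\tau(1+e_\tau)^{-1/q}\le e^{Cs^2}$. The exponential formula for Poisson processes and color symmetry give

$$\ln\mathbb E_{\mathbb Q}\frac{Z_1^2}G=c\,\mathbb E_T\Big[(1+s^2)\prod_\tau(1+e_\tau)^{-1/q}-1\Big]\le CLy_n.$$

Thus $y_{n+1}\le(e^{CLy_n}-1)/q$. For large $q$ this is at most $y_n/2$ once $y_n\le2q^{-b}$. Hence $y_n\to0$, and Theorem 2 is proved. ∎
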